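\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\title{The singular order in the Schwinger model \\ to all orders of perturbation theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The singular order of the causal distributions of massive two-dimensional QED is determined in every order $N$ of perturbation theory and for all numbers of external legs. With $f$ open fermion lines it equals $2-N-f$, apart from two second order graphs and one infinite family. This family consists of the purely photonic distributions with four or more legs. They have singular order $-N$, and their quasi-asymptotics is calculated in closed form.
\end{abstract}

\section{Introduction}

Two-dimensional QED [1] is simple enough for its ultraviolet behaviour to be studied in full detail. Aste, Scharf and Walther [2] showed that, for massive fermions, the causal distribution of second order vacuum polarization has singular order $0$, although its Fourier transform falls off with degree $-2$. The Schwinger mass arises from this difference (see also [3]). Thus the singular order cannot be read off from power counting. In higher orders of the causal approach [4], as far as we know, only inductive upper bounds of the kind used in [5,6] are available. Scaling and mass expansions [7,8] describe the possible short distance terms, but do not decide which of them vanish.

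We determine the exact singular order in all orders. Some facts about a single fermion loop in an external field are known, and we do not claim them as new. Massless loops with more than two vertices cancel [9,10], and a mass logarithm in the Euclidean four-photon loop was noticed in [11]. The one-loop coefficient in Lemma 4 below is the one expected from bosonization [12,13], which has recently been used to compute the induced current at small mass [14]. What is new here is the treatment of the complete sums of graphs, with any number of internal photons and external fermions, as distributions on Minkowski space. In particular, we prove that their leading terms do not cancel.

\section{The causal approach}

The fermion has mass $m>0$. With $\gamma^0=\sigma_1$ and $\gamma^0\gamma^1=\sigma_3$ the first order of the $S$-matrix is
\begin{equation}
T_1=ie\sum_{s=\pm}:\!\psi_s^\dagger\psi_s\!:(A_0+sA_1).
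\end{equation}
Each vertex therefore carries an index $s$. For an ordered partition $P=(X_1,\dots,X_{|P|})$ of $\{1,\dots,N\}$ let $T_P=T(X_1)\cdots T(X_{|P|})$. The retarded and advanced distributions are
\begin{equation}\label{RA}
R_N=\sum_{P:\,N\in X_1}(-1)^{|P|-1}T_P,\qquad
A_N=\sum_{P:\,N\in X_{|P|}}(-1)^{|P|-1}T_P .
\end{equation}
They are tempered, with supports in the cones where all $x_j-x_N$ lie in $\overline{V^+}$ and $\overline{V^-}$, respectively. The causal distribution $D_N=R_N-A_N$ involves lower orders only. One obtains $R_N$, and hence $T_N$, by splitting $D_N$ without raising the singular order [4,5].

We expand
\[
D_N=(ie)^N\sum_M d_M(x_1-x_N,\dots,x_{N-1}-x_N)\,M
\]
in Wick monomials, and define $r_M$, $a_M$ in the same way. A monomial $M$ has $f$ legs $\psi$, $f$ legs $\psi^\dagger$ and $b$ photon legs, with given vertices and indices. Its graphs have $N-f$ fermion propagators and $k=(N-b)/2$ internal photon lines.

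Put $\xi=ix^0$, $z_s=\xi-isx^1$, $\sigma=z_+z_-$ and $\partial_s=\partial/\partial z_s$. The contractions $C_{ss'}$ of $\psi_s$ with $\psi_{s'}^\dagger$, and $G_{ss'}$ of two photon fields in the Feynman gauge, are boundary values of
\begin{gather}
C_{ss}=\frac{m}{2\pi}\frac{z_{-s}}{\sqrt\sigma}K_1(m\sqrt\sigma),\qquad
C_{s,-s}=\frac{m}{2\pi}K_0(m\sqrt\sigma),\\
G_{ss}=0,\qquad G_{s,-s}=-\frac1\pi K_0(\lambda\sqrt\sigma).
\end{gather}
Here $\lambda>0$ is an infrared parameter. Everything below also holds for the strictly massless photon, where $K_0(\lambda\sqrt\sigma)$ is replaced by $-\log(\lambda\sqrt\sigma)$. The two operator orderings correspond to ${\rm Re}\,\xi>0$ and ${\rm Re}\,\xi<0$. Real $\xi$ is the Euclidean region, where $\partial_{-s}z_s^{-1}=\pi\delta(x)$.

A closed fermion loop with two vertices will be treated as a single line, the {\em bubble}. For $x\ne0$ it equals $-C_{ss'}(x)C_{s's}(-x)$. We normalize it as
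\begin{equation}\label{B}
B=B^0+B^1,\qquad B^0_{ss'}=-\frac{ss'}{4\pi^2}\,\partial_s\partial_{s'}\log\sigma ,
\end{equation}
where $B^1$ is a function with at most logarithmic growth at the Euclidean origin. This is the transverse solution, as in [2]. In the second order vacuum graph only $B_{s,-s}$ occurs, and there we use the function $B^1$.

\section{Power counting degree and singular order}

We use the definition of [2,5].

\medskip\noindent{\bf Definition:} A distribution $d\in{\cal S}'({\bf R}^n)$ has {\em quasi-asymptotics} $d_0\neq0$ and {\em singular order} $\omega$ if
\[
\rho(\delta)\,\delta^nd(\delta x)\to d_0(x)\quad\mbox{in }{\cal S}'\mbox{ as }\delta\to0,
\]
for a positive continuous function $\rho$ with $\rho(a\delta)/\rho(\delta)\to a^\omega$ for all $a>0$.

\medskip
In our case $n=2N-2$, and counting the dimensions of the propagators gives the degree $2-N-f$. We call $(N,f,b)$ {\em admissible} if $N\geq2$, if $k$ is an integer with $k\ge\max(0,f-1)$, and if $b$ is even when $f=0$. For other triples $d_M$ vanishes, because there is no connected graph or because of Furry's theorem. Throughout, $L=\log(1/\delta)$.

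\medskip\noindent{\bf Theorem 1:} {\em Every non-zero $d_M$ has a quasi-asymptotics and an integer singular order. For admissible $(N,f,b)$ the largest singular order among the $d_M$ with these numbers of legs is}
\begin{equation}\label{main}
\omega(N,f,b)=\begin{cases}
-N & \mbox{if } f=0,\ b\ge4,\\
-2 & \mbox{if } N=2,\ b=0,\ f\le1,\\
2-N-f & \mbox{in all other cases.}
\end{cases}
\end{equation}

The value $\omega(2,0,2)=0$ is the result of [2]. In the first case of (\ref{main}) we can say more. We define Fourier transforms by $\hat d(p)=\int d(x)\exp(i\sum_{j<N}p_jx_j)\,dx$, and put $p_N=-\sum_{j<N}p_j$ and $q_s(p)=p^0-sp^1$.

\medskip\noindent{\bf Theorem 2:} {\em Let $f=0$, let $b\ge4$ be even, and let the photon legs of $M$ sit at the vertices $v\in E$, with indices $s_v$. Then
\begin{equation}
\lim_{\delta\to0}\delta^{N-2}L^{-k-1}d_M(\delta x)=d_0(x)\ne0\quad\mbox{in }{\cal S}',
\end{equation}
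so that every such $d_M$ has singular order $-N$. The limit is given by $\hat d_0=F(p+i0)-F(p-i0)$, where
\begin{equation}\label{F}
F(p)=i^{N+1}\frac{m^2}{\pi}\Bigl(\frac2\pi\Bigr)^k\prod_{v\in E}\frac{s_v}{q_{s_v}(p_v)}
\sum_{\rm pairings}\ \prod_{\{u,v\}}\frac{p_u\cdot p_v}{p_u^2\,p_v^2}.
\end{equation}
The sum runs over the pairings of the $2k$ vertices outside $E$, and equals $1$ if $k=0$. The boundary values are taken from ${\rm Im}\,p_j\in V^\pm$, $j<N$.}

\section{Scaling of the graph distributions}

We first justify calculating in the Euclidean region. The method is the usual Wick rotation (compare [15]), and the expansion in Lemma 3 follows the idea of [7,8].

Call the lines $(\log\sigma)^j$, $z_s^{-1}(\log\sigma)^j$ and $B^0$ {\em elementary}. By the series for $K_0$ and $K_1$, each of $C$, $G$, $B$ is a finite sum of elementary lines multiplied by entire functions of $z_\pm$. In $G$ only $1$ and $\log\sigma$ occur. Lemmas 1 and 2 also apply when the lines of a graph are replaced by such terms, or by terms of their Taylor series.

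For a graph $\Gamma$ and an ordered partition $P$, insert
\[
\xi_v=\zeta x_v^0+\eta_c\quad(v\in X_c),\qquad {\rm Re}\,\zeta>0,\quad \eta_1>\eta_2>\dots
\]
into the product of the lines. Define $t_{\Gamma,P}$ by letting first $\zeta\to i$ along the unit circle, and then $\eta\to0$.

\medskip\noindent{\bf Lemma 1:} {\em (a) The limit $t_{\Gamma,P}$ exists in ${\cal D}'$.

(b) A linear relation between Euclidean amplitudes and their derivatives $\partial_s$ remains true for every $P$. A Euclidean $\delta$-distribution on the total diagonal becomes $(-i)^{N-1}\delta$ if $|P|=1$, and $0$ otherwise.

(c) Every point outside the total diagonal has a neighbourhood on which the amplitude with $|P|=1$ equals $t_{\Gamma,(X,Y)}$, for a partition in which $X$ is later than $Y$ or spacelike to it.}

\medskip\noindent{\em Proof.} We begin with the Euclidean amplitude. Bubbles and the photon lines attached to them form alternating paths and cycles, which we orient. Write $B^0$ as a derivative of $z_s^{-1}$ with respect to the end point of the bubble, and move this derivative outside by the Leibniz rule. It can act on only one other line, the outgoing photon line, which then becomes at worst $z_s^{-1}$.

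Now every vertex is the starting point of at most one line containing a factor $z_s^{-1}$. These lines therefore form a graph with at most one cycle in each component, and the cycles have length at least $3$. For $1<\alpha<4/3$ the product of $|x_u-x_v|^{-\alpha}$ over such a graph is locally integrable. Indeed, leaves can be integrated out, integration over a vertex of a cycle gives at most $|x|^{2-2\alpha}$, and $|x|^{2-3\alpha}$ is locally integrable. Logarithms are included by H\"older's inequality. So the amplitude is a finite sum of derivatives of locally integrable functions. It does not depend on the orientations: by dominated convergence it is the limit of the smooth products obtained with $\log(\sigma+\varepsilon)$ for $\log\sigma$ and $z_{-s}/(\sigma+\varepsilon)$ for $z_s^{-1}$.

Next let $|P|=1$, and let $I(\zeta;\varphi)$ be the amplitude smeared with $\varphi\in{\cal D}$. It is holomorphic for ${\rm Re}\,\zeta>0$. For $|\zeta|=1$ we have $|z_s|\ge\frac13({\rm Re}\,\zeta)|x|$, so $I=O(({\rm Re}\,\zeta)^{-K})$ with $K$ independent of $\varphi$. Since the times enter only through $\zeta x_v^0$,
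\[
\zeta\,\partial_\zeta I(\zeta;\varphi)=-I\Bigl(\zeta;\sum_v\frac{\partial}{\partial x_v^0}(x_v^0\varphi)\Bigr).
\]
Hence all derivatives of $I$ along the unit circle obey the bound with the same $K$. Repeated integration shows that $I$ converges as $\zeta\to i$.

For general $P$, fixed $\eta$ and small ${\rm Re}\,\zeta$, the lines between different blocks are smooth on ${\rm supp}\,\varphi$, and converge with all derivatives as $\zeta\to i$. The limit is holomorphic for ${\rm Re}(\eta_c-\eta_{c+1})>0$ and grows at most polynomially at the boundary. The block amplitudes are translation invariant, so ${\rm Im}\,\eta_c$ acts as a time translation of the block $X_c$. The boundary value $\eta\to0$ therefore exists as a distribution. It is the product with Wightman functions which occurs in the Wick expansion of $T_P$ [4]. This proves (a).

For real $\zeta$ the smeared amplitude is a Euclidean one, with a transformed test function. Thus (b) follows by analytic continuation in $\zeta$. The $\delta$-distribution acquires the factor $\zeta^{1-N}$ if $|P|=1$. Otherwise it vanishes, because the blocks are separated.

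For (c), suppose first that the times are not all equal. Locally, all times in some $X$ then exceed those in its complement $Y$ by some $\kappa>0$. The lines between $X$ and $Y$ have $|{\rm Re}\,\xi|\ge\kappa\,{\rm Re}\,\zeta$. So the bounds on $I$ are uniform in $\eta_1-\eta_2\in[0,1]$, and the two limits commute. If all times are equal, choose $X$ spacelike to $Y$. The connecting lines are then smooth at $\zeta=i$, $\eta=0$. $\Box$

\medskip
Let $r_\Gamma$ and $a_\Gamma$ be the sums (\ref{RA}) formed with $t_{\Gamma,P}$. The following facts are standard, and we include the short proof.

\medskip\noindent{\bf Lemma 2:} {\em If $\Gamma$ is disconnected, then $r_\Gamma=a_\Gamma=0$. If $\Gamma$ is a tree, then $r_\Gamma$ is the tensor product of the retarded parts of its lines, directed towards the root $x_N$.}

\medskip\noindent{\em Proof.} Let $\Gamma'$ be the component of the root and $\Gamma''\neq\emptyset$ the rest. The amplitude depends only on the partitions induced on $\Gamma'$ and $\Gamma''$. Consider the first block which meets $\Gamma''$. If it also meets $\Gamma'$, split it into its $\Gamma'$ part followed by its $\Gamma''$ part. Otherwise merge it with the preceding block. This involution changes $|P|$ by one, so $r_\Gamma=0$. Reversing the order gives $a_\Gamma=0$.

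For a tree, fix the partition of all vertices except one leaf, different from the root. The leaf can join a block $X_c$, or form a new block directly after $X_c$. These two terms cancel unless $X_c$ contains the neighbour of the leaf. In that case they give the time-ordered line minus the Wightman line, which is the retarded line. Induction finishes the proof. $\Box$

\medskip
The retarded parts of $(2\pi z_s)^{-1}$ and $\log\sigma$ are $\Theta(x^0)\delta(x^0-sx^1)$ and $2\pi i\,\Theta(x^0)\Theta(x^2)$, with $x^2$ the Minkowski square. The derivative $\partial_s$ transforms into $-q_{-s}/2$. For ${\rm Im}\,p\in V^+$ the retarded lines thus have the transforms
\begin{equation}\label{lines}
\frac1{2\pi z_s}\to\frac{i}{q_s},\qquad
\log\sigma\to-\frac{4\pi i}{p^2},\qquad
B^0_{ss'}\to\frac{iss'}{4\pi}\frac{q_{-s}\,q_{-s'}}{p^2}.
\end{equation}
In a tree, the momentum of a line is the sum of the $p_v$ over the vertices which it separates from the root.

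\medskip\noindent{\bf Lemma 3:} {\em The distributions $r_M$, $a_M$, $d_M$ of the causal construction are the sums of $r_\Gamma$, $a_\Gamma$, $r_\Gamma-a_\Gamma$ over the connected graphs of $M$. Each has an expansion
\begin{equation}\label{exp}
\delta^{N-f}d_M(\delta x)=\sum_{l=0}^\infty\sum_{j=0}^{J}\delta^lL^j\,d_{l,j}(x),
\end{equation}
convergent in ${\cal D}'$ for all $\delta>0$, which is obtained by expanding the lines. If $d_M\ne0$, choose $d_{l,j}\ne0$ with $l$ minimal and then $j$ maximal. This coefficient is the quasi-asymptotics of $d_M$, and $\omega=2-N-f-l$.}

\medskip\noindent{\em Proof.} Under $x\to\delta x$ we have $\log\sigma\to\log\sigma-2L$. For any graph, the left side of (\ref{exp}) is therefore a finite sum of terms $\delta^cL^jH(\delta x)\,w(x)$. Here $c\geq0$ is an integer, $H$ is entire, and $w$ is an amplitude of elementary lines. The Taylor series of $H$ converges locally uniformly with all derivatives. This gives (\ref{exp}) for the graph sums.

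Now let $d$ be a non-zero tempered distribution with such an expansion. Put $\rho(\delta)=\delta^\omega(1+|\log\delta|)^{-j}$ and $d^\delta=\rho(\delta)\delta^nd(\delta\,\cdot)$. Then $d^\delta\to d_{l,j}$ in ${\cal D}'$. To pass to ${\cal S}'$ (compare [16]), decompose $\varphi\in{\cal S}$ into dyadic pieces $\varphi_\nu$, $\nu\geq0$, supported in $|x|\le2^{\nu+1}$. Then
\[
\langle d^\delta,\varphi_\nu\rangle=\frac{\rho(\delta)}{\rho(2^\nu\delta)}\,\langle d^{2^\nu\delta},\varphi_\nu(2^\nu\cdot)\rangle .
\]
On the ball $|x|\le2$ the distributions $d^{\delta'}$ have bounded order and norm $O((1+\delta')^K)$. This follows from the Banach--Steinhaus theorem for small $\delta'$ and from temperedness for large $\delta'$. The quotient of the $\rho$'s grows at most like a power of $2^\nu$, uniformly in $\delta$. The $C^r$ norms of $\varphi_\nu(2^\nu\cdot)$ decrease faster than any such power. So the family $d^\delta$, $\delta\le1$, is equicontinuous on ${\cal S}$, and it converges in ${\cal S}'$.

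Finally we identify the graph sums with the causal construction, by induction on $N$. If the lower orders agree, so does $D_N$. By Lemma 1(c) and causal factorization, the two versions of $T_N$ differ only on the total diagonal. Their difference is also the difference of the two versions of $R_N$. If $2-N-f<0$, its coefficients $w$ satisfy $\delta^nw(\delta x)\to0$, and a distribution supported at the origin with this property vanishes. The only remaining case is $N=2$, $f=0$. There the vacuum graph grows only logarithmically, so the same argument applies, and vacuum polarization is fixed by (\ref{B}). $\Box$

\section{Closed fermion loops}

For $n$ vertices with indices $s_v$ let
\[
\Lambda=-\sum_{\rm cyclic\ orders}\ \prod_v C_{s_vs_{v'}}(x_v-x_{v'}),
\]
where $v'$ is the successor of $v$. Since $C_{ss'}(-x)=-ss'C_{s's}(x)$, reversal of the loop shows that $\Lambda=0$ for odd $n$.

\medskip\noindent{\bf Lemma 4:} {\em For even $n\ge4$ the Euclidean expansion of the loop is
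\begin{equation}\label{loop}
\delta^n\Lambda(\delta x)=\delta^2(L\Lambda_1+\Lambda_0)+\mbox{higher powers of }\delta,
\end{equation}
where $\Lambda_0$, $\Lambda_1$ do not depend on $\delta$, and}
\begin{equation}\label{star}
\Lambda_1=\frac{m^2}{\pi}\int d^2y\,\prod_{v=1}^n\frac{s_v}{2\pi\,z_{s_v}(x_v-y)} .
\end{equation}

\noindent{\em Proof.} All coefficients are locally integrable, so we may take the points distinct. With $h=-\log(me^\gamma\sqrt\sigma/2)$, where $\gamma$ is Euler's constant,
\begin{align*}
2\pi\delta\,C_{ss}(\delta x)&=z_s^{-1}-\tfrac12\delta^2m^2z_{-s}(L+h+\tfrac12)+O(\delta^4L),\\
2\pi\delta\,C_{s,-s}(\delta x)&=\delta m(L+h)+O(\delta^3L).
\end{align*}
Let $U$ and $V$ be the sets of vertices with index $+$ and $-$. Write $z_u$ for $z_+(x_u)$, so that $z_-(x_u)=\bar z_u$.

Let $\Pi(u,u')$ be the sum, over all paths from $u$ to $u'$ which visit each vertex of $U$ once, of the product of the factors $(z_c-z_{c'})^{-1}$ along the path. It equals $1$ if $|U|=1$. Inserting a new vertex $e$ between $c$ and $c'$ multiplies a term by
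\[
\frac1{z_c-z_e}-\frac1{z_{c'}-z_e}.
\]
Appending $e$ after the last vertex $c$ multiplies it by $(z_c-z_e)^{-1}$. The sum over all positions of $e$ telescopes. For closed cycles it gives zero, which is the cancellation of massless loops. For paths, induction and reversal give
\begin{equation}\label{eik}
\sum_{u'}\Pi(u,u')=w_u:=\prod_{c\in U\setminus\{u\}}\frac1{z_u-z_c},\qquad
\sum_u\Pi(u,u')=(-1)^{|U|-1}w_{u'} .
\end{equation}
We also have the partial fraction expansion $\prod_{u}(y-z_u)^{-1}=\sum_uw_u/(y-z_u)$, which implies $\sum_u w_u=0$ for $|U|\ge2$. Define $\bar\Pi$ and $\bar w_v$ for $V$ in the same way, with $\bar z$ in place of $z$.

Suppose that $U$ and $V$ are both non-empty. The index changes at least twice around the loop, so the expansion starts with $\delta^2$. The coefficient is
\[
-\frac{m^2}{(2\pi)^n}\sum_{u,u',v,v'}\Pi(u,u')\,\bar\Pi(v,v')\,\bigl(L+h(x_{u'}-x_v)\bigr)\bigl(L+h(x_{v'}-x_u)\bigr).
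\]
The $L^2$ term contains $(\sum w_u)(\sum\bar w_v)$, which vanishes because $n\geq4$. As $|U|$ and $|V|$ have the same parity, (\ref{eik}) gives for the term linear in $L$
\begin{equation}\label{mixed}
\Lambda_1=(-1)^{|U|-1}\frac{m^2}{(2\pi)^n}\sum_{u,v}w_u\bar w_v\log|z_u-z_v|^2 .
\end{equation}

If $V$ is empty, the term of order $\delta^0$ cancels and there is none of order $\delta$. At order $\delta^2$ exactly one line is replaced by its correction, so $L$ appears at most linearly, and
\begin{equation}\label{pure}
\Lambda_1=\frac{m^2}{2(2\pi)^n}\sum_{u,u'}\Pi(u,u')(\bar z_{u'}-\bar z_u)
=-\frac{m^2}{(2\pi)^n}\sum_uw_u\bar z_u .
\end{equation}
The case of empty $U$ is the complex conjugate.

Now insert the partial fractions into (\ref{star}) and use, for $R\to\infty$,
\[
\int_{|y|<R}\frac{d^2y}{(y-z)(\bar y-\bar z')}=\pi\log\frac{R^2}{|z-z'|^2}+o(1),\qquad
\int_{|y|<R}\frac{d^2y}{y-z}=-\pi\bar z .
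\]
The $\log R$ term drops out, and we obtain (\ref{mixed}) and (\ref{pure}). $\Box$

\medskip
Lemma 4 can be used inside any larger graph, because the derivatives in the proof of Lemma 1 never act on the lines of such a loop.

\section{Calculation of the singular order}

The remaining lines have the expansions
\begin{equation}\label{phot}
\delta^2B(\delta x)=B^0+O(\delta^2L^2),\qquad
G_{s,-s}(\delta x)=-\frac L\pi+\Bigl(\frac{\log\sigma}{2\pi}+{\rm const}\Bigr)+O(\delta^2L).
\end{equation}
We call the term $-L/\pi$ a {\em constant line}. In Lemma 2 it counts as a deleted line.

The coefficients $r_{l,j}$ and $a_{l,j}$ inherit the supports of $r_M$ and $a_M$, which meet only at the origin. This gives a useful criterion:
\begin{equation}\label{crit}
\mbox{if $\hat r_{l,j}$ is not a polynomial, then } d_{l,j}=r_{l,j}-a_{l,j}\ne0 .
\end{equation}

\medskip\noindent{\em Proof of Theorem 2.} A connected graph whose fermion lines all belong to bubbles is a chain or a ring, and has $b\le2$. So every graph contains a longer loop. We sum over the cyclic orders in each loop. By Lemma 4 the expansion (\ref{exp}) starts at $l=2$, and only graphs with exactly one long loop contribute at this order.

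By (\ref{loop}) and (\ref{phot}) the highest possible power of $L$ is $k+1$. It arises from $\Lambda_1$ when all $k$ photon lines are constant. The remaining graph must be connected, so the loop passes through all $N$ vertices. Hence $r_{2,k+1}$ is $(-1/\pi)^k$ times the retarded version $\Lambda_1^{\rm ret}$ of $\Lambda_1$, summed over the pairings of the vertices outside $E$ and over opposite indices in each pair.

From (\ref{star}) we get the Euclidean identity
\[
\Bigl(\prod_v\partial^{(v)}_{-s_v}\Bigr)\Lambda_1=\frac{m^2}{\pi}\Bigl(\prod_v\frac{s_v}2\Bigr)\prod_{j<N}\delta(x_j-x_N).
\]
By Lemma 1(b) it holds for $\Lambda_1^{\rm ret}$ and $\Lambda_1^{\rm adv}$, with an extra factor $(-i)^{N-1}=i^{N+1}$. These two distributions are the leading terms of $r_M$ and $a_M$ for $b=N$. They are therefore tempered and supported in the cones, so their transforms are holomorphic for ${\rm Im}\,p_j\in V^\pm$. No $q_s(p_v)$ vanishes there. Both transforms must then equal
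\[
i^{N+1}\frac{m^2}{\pi}\prod_v\frac{s_v}{q_{s_v}(p_v)} .
\]
For each pair $\{u,v\}$ the sum over the indices gives
\[
\sum_{s=\pm}\frac{-1}{q_s(p_u)\,q_{-s}(p_v)}=-\frac{2\,p_u\cdot p_v}{p_u^2\,p_v^2},
\]
and we arrive at (\ref{F}).

At $p_j=(i,0)$, $j<N$, all pairings contribute the same non-zero number. So $F$ is non-zero and homogeneous of degree $-N$, and it is not a polynomial. By (\ref{crit}) and Lemma 3, $d_{2,k+1}$ is the quasi-asymptotics. $\Box$

\medskip\noindent{\em Proof of Theorem 1.} The first assertion and the bound $\omega\le2-N-f$ follow from Lemma 3. The first case of (\ref{main}) is Theorem 2.

In the second case the photon line forces opposite indices at the two vertices. The self-energy and the vacuum graph are then non-zero multiples of $C_{+-}G_{+-}$ and $C_{+-}^2G_{+-}$. Under scaling their leading terms are polynomials in $L$ of degree $2$ and $3$. The top coefficient is a constant and drops out of $d_M$. The next one is a non-zero multiple of $\log\sigma$ plus a constant, and its commutator function does not vanish. So $d_M(\delta x)/L$, respectively $d_M(\delta x)/L^2$, has a non-zero limit, and $\omega=-2$.

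In all other cases we must find one $M$ with a non-zero coefficient at $l=0$. At this order the only closed loops are bubbles $B^0$, the index is constant along open fermion lines, and photon lines join opposite indices. Call a connected graph with these properties {\em surviving}. We take for $M$ the monomial of the following graph.
\begin{itemize}
\item $f=0$: a chain ($b=2$) or a ring ($b=0$, $N\ge4$) of $N/2$ bubbles.
\item $f=1$, $b\ge1$: an open line whose $b$ vertices carry the photon legs, with a chain of $k$ bubbles inserted into one of these legs.
\item $f=1$, $b=0$, $k\ge2$: an open line with two vertices, which are joined by a chain of $k-1$ bubbles.
\item $f\ge2$: one open line with $b+f-1$ vertices, $b$ of which carry the photon legs. Each of the others is joined by a photon line to an open line consisting of a single vertex of index $-$. A chain of $k-f+1$ bubbles is inserted into one of these photon lines.
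\end{itemize}
The first open line will be called the main line. It has index $+$, and its leg $\psi$ sits at the root $x_N$. All photon legs have index $+$. Since every $B^0_{ss'}$ is non-zero, the indices of the bubbles can be chosen so that the graph survives.

It remains to exclude cancellations with the other graphs of $M$. In all of them the $f-1$ single vertices are open lines by themselves, and there is one main line ending at the root. Thus no relative Fermi signs occur, apart from the one included in $B$.

Let $\beta$ be the least number of bubbles in a surviving graph of $M$. To connect $f$ open lines and $\beta'\geq\beta$ bubbles, at least $f+\beta'-1$ photon lines must be non-constant. By Lemma 2 the highest possible power of $L$ in $r_M$ at $l=0$ is therefore
\[
j=k-f-\beta+1 .
\]
Its coefficient $r_{0,j}$ is a non-empty sum of trees. Each tree has $\beta$ bubbles, $N-f-2\beta$ propagators on the main line and $f+\beta-1$ photon lines, and is multiplied by $j$ constant lines.

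Evaluate the transforms at $p_v=(i,0)$, $v<N$. Each line of a tree then has momentum $(i\nu,0)$ with an integer $\nu\ge1$, and all propagators of the main line point towards the root. By (\ref{lines}) and (\ref{phot}) the factors are
\[
\begin{array}{cccc}
\mbox{main line}&\mbox{bubble}&\mbox{photon line}&\mbox{constant line}\\[2pt]
1/\nu& iss'/4\pi&-2iss'/\nu^2&ss'/\pi
\end{array}
\]
where we used $ss'=-1$ on photon lines.

In the product of all factors $ss'$, the index of a bubble vertex with an internal photon occurs twice. The bubble vertices with a photon leg, and the vertices of the main line, have index $+$. Each of the $f-1$ single vertices contributes $-1$. So this product is the same for all trees. Since the numbers of lines of each type are also the same, all terms have the same phase, and $\hat r_{0,j}\ne0$.

Finally, $\hat r_{0,j}$ is a rational function, homogeneous of degree $2-N-f$. If this degree is negative, it is not a polynomial. Degree zero occurs only for $N=2$, $f=0$, $b=2$. There $\hat r_{0,0}=iq_-/(4\pi q_+)$, which is not a polynomial either. By (\ref{crit}), $d_{0,j}\ne0$, and Lemma 3 gives $\omega=2-N-f$. $\Box$

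\medskip
These results concern the Feynman gauge, before the adiabatic limit. For $f\ge1$ we have determined the largest singular order for given numbers of legs; individual components may be less singular.

The effect found in [2] has a counterpart in all higher even orders. By (\ref{F}), the quasi-asymptotics $\hat d_0$ of a multi-photon distribution is supported on the union of the light cones $p_v^2=0$. It cannot be detected by scaling at generic momenta.

Only at second order, however, does the singular order reach $0$ and allow a subtraction. If $m$ alone is scaled in the proof of Lemma 3, one sees that every coefficient of $T_N$ converges in ${\cal D}'$ as $m\to0$. By Lemma 4 the connected two-photon graphs reduce in this limit to chains of bubbles $B^0$. The resummation in [2] therefore omits nothing, and its photon mass $m_s^2=e^2/\pi$ receives no corrections, in agreement with the exact solution [1].

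\vskip 1cm
{\it References}
\begin{enumerate}
\item Schwinger, J.: Gauge invariance and mass II, {\it Phys. Rev.} {\bf 128} (1962), 2425--2429.
\item Aste, A., Scharf, G. and Walther, U.: Power counting degree versus singular order in the Schwinger model, {\it Nuovo Cim. A} {\bf 111} (1998), 323; hep-th/9805022.
\item Aste, A., von Arx, C. and Scharf, G.: Regularization in quantum field theory from the causal point of view, arXiv:0906.1952.
\item Epstein, H. and Glaser, V.: The role of locality in perturbation theory, {\it Ann. Inst. H. Poincar\'e A} {\bf 19} (1973), 211--295.
\item Scharf, G.: {\it Finite Quantum Electrodynamics: The Causal Approach}, second edition, Springer, 1995.
\item Bufalo, R., Pimentel, B. M. and Soto, D. E.: Normalizability analysis of the generalized quantum electrodynamics from the causal point of view, arXiv:1510.00023.
\item Hollands, S. and Wald, R. M.: Existence of local covariant time ordered products of quantum fields in curved spacetime, {\it Commun. Math. Phys.} {\bf 231} (2002), 309--345.
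\item D\"utsch, M.: The scaling and mass expansion, arXiv:1401.1670.
\item Dzyaloshinskii, I. E. and Larkin, A. I.: Correlation functions for a one-dimensional Fermi system with long-range interaction (Tomonaga model), {\it Sov. Phys. JETP} {\bf 38} (1974), 202--208.
\item Fry, M. P.: Fermion determinants, hep-th/0111244.
\item Gattringer, C.: QED$_2$ and U(1)-problem, hep-th/9503137, Section 4.2.
\item Coleman, S.: Quantum sine-Gordon equation as the massive Thirring model, {\it Phys. Rev. D} {\bf 11} (1975), 2088--2097.
\item Bauerschmidt, R. and Webb, C.: The Coleman correspondence at the free fermion point, arXiv:2010.07096.
\item Gralla, S. E. and Mizuno, M.: Bosonization for the Schwinger effect at small fermion mass: analytic formula for the 1+1D current in an arbitrary time-dependent, inhomogeneous electric field, arXiv:2610.24272.
\item Eckmann, J.-P. and Epstein, H.: Time-ordered products and Schwinger functions, {\it Commun. Math. Phys.} {\bf 64} (1979), 95--130.
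\item Pilipovi\'c, S.: Quasiasymptotics and $S$-asymptotics in ${\cal S}'$ and ${\cal D}'$, {\it Publ. Inst. Math. (Beograd)} {\bf 58(72)} (1995), 13--20.
\end{enumerate}

\end{document}
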